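# Sharp criteria for geometric ergodicity of bead–spring polymers in a stochastic Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, McKinley and Pillai proved geometric ergodicity for two beads with a singular repulsion and a frozen centre of mass, advected by a planar stochastic Stokes flow with finitely many modes in at least three directions. We replace their hypotheses on the modes and on the repulsion by necessary and sufficient ones. Two directions suffice in the plane, and no repulsion is needed. A Hookean or FENE pair is geometrically ergodic exactly when its spring constant is below the Lagrangian Lyapunov exponent, and it collapses almost surely above that value. We also give a necessary and sufficient criterion for molecules with any number of beads. The results allow a moving centre of mass, any dimension $d\ge2$, and infinitely many modes.

## 1. Setting and results

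### 1.1 The model

Let $d\ge2$ and let $K\subset\mathbb Z^d\setminus\{0\}$ be nonempty, finite or infinite. For each $k\in K$ fix an orthonormal basis of the hyperplane orthogonal to $k$. Let $(e_j)_{j\in J}$ list the fields $v\cos(k\cdot y)$ and $v\sin(k\cdot y)$, with $k\in K$ and $v$ in that basis. Write $k_j$ for the wave vector of $e_j$. The $2\pi$-periodic stochastic Stokes flow with viscosity $\nu>0$ is $u(t,\cdot)=u_{Z_t}$, where
$$
u_z=\sum_j\sigma_jz_je_j,\qquad dZ_j=-a_jZ_j\,dt+\sqrt{2a_j}\,dW_j,\qquad a_j=\nu|k_j|^2 .
$$
The $W_j$ are independent Brownian motions. We assume $\sigma_j>0$ and $\sum_j\sigma_j|k_j|^3<\infty$. The state space of $Z$ is
$$
\mathsf H=\Big\{z:\ \|z\|^2:=\sum_jw_jz_j^2<\infty\Big\},\qquad w_j=\sigma_j|k_j|^2+|k_j|^{-d-2}.
$$
It carries the stationary law of $Z$, and equals $\mathbb R^J$ when $K$ is finite. The group of periods of the flow is
$$
\Gamma=\{\ell\in\mathbb R^d:\ k\cdot\ell\in2\pi\mathbb Z\ \text{ for all }k\in K\}.
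$$
It is a lattice when $K$ spans $\mathbb R^d$.

Two beads at $Y\pm R$, with spring potential $\Phi(r)=\phi(|r|)$, obey
$$
\dot Y=\tfrac12[u(t,Y+R)+u(t,Y-R)],\qquad 
\dot R=-\nabla\Phi(R)+\tfrac12[u(t,Y+R)-u(t,Y-R)]. \tag{1}
$$
Here $Y\in\mathbb T^d$ and $0<|R|<\rho_*\le\infty$. We call this the *full pair*. The *frozen pair* is obtained by taking $d=2$, keeping only the sine fields, and setting $Y\equiv0$:
$$
\dot R=-\nabla\Phi(R)+\sum_{k\in K}\sigma_kZ_k\sin(k\cdot R)\,k^\perp/|k| .
$$
Up to rescaling, this is the model of [MMP].

A Markov semigroup $P_t$ is *geometrically ergodic* if there are a finite measurable weight $V\ge1$, a probability measure $\pi$ with $\pi V<\infty$, and $C,c>0$ such that
$$
|P_t\varphi-\pi\varphi|\le Ce^{-ct}V\qquad\text{for all }t\ge0\text{ and all measurable }|\varphi|\le V. \tag{2}
$$
Then $\pi$ is the unique invariant probability measure. The Markov state always includes $Z$.

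### 1.2 Previous results

The best result we know for this model is that of Mattingly, McKinley and Pillai [MMP]. They prove (2) for the frozen pair under the following hypotheses:

- $K$ is finite and contains three pairwise independent vectors.
- The period is large compared with the spring.
- $\phi\to\infty$ at $\rho_*$, and $\phi'^2\ge c\phi$ near $\rho_*$.
- The spring is singularly repulsive: $\rho\phi'(\rho)\le-c$ near $0$.

They sketch an extension to the full pair with four directions. For Hookean and FENE (finitely extensible) springs they prove only collapse, for sufficiently large spring constants. They leave open how to obtain coiled and stretched regimes in a flow coloured in space and time.

For non-interacting tracers, Bedrossian, Blumenthal and Punshon-Smith prove positivity of the Lagrangian Lyapunov exponent [BBP1] and geometric ergodicity of the two-point motion [BBP2]. They treat Navier–Stokes flows, and Stokes flows containing prescribed low modes. The white-in-time theory goes back to [BS]. Ergodicity of many particles with singular interactions is known under additive noise [HeM, MNR]. Our noise is different: it is common to all beads, and cannot separate two beads that differ by a period.

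A coil–stretch threshold at the Lyapunov exponent was predicted in [L, BFL, C]. The rigorous results [FT, BT] concern scaling limits of white-in-time flows.

### 1.3 Two beads

We assume:

**(P)** $\phi'$ is locally Lipschitz on $(0,\rho_*)$; $\phi,\phi'\to+\infty$ at $\rho_*$; and $\gamma:=\lim_{\rho\to0}\phi'(\rho)/\rho$ exists in $[-\infty,\infty)$.

Every potential in the ergodic theorem of [MMP] satisfies (P) with $\gamma=-\infty$. Condition (P) also holds for the Hookean potential $\gamma\rho^2/2$ and the FENE potential $-\frac12\gamma\rho_*^2\log(1-\rho^2/\rho_*^2)$, where $\gamma>0$.

The linearization of (1) at $R=0$, without the spring, is
$$
\dot{\bar Y}=u(t,\bar Y),\qquad \dot{\bar R}=\nabla u(t,\bar Y)\bar R,\qquad \bar R\neq0, \tag{3}
$$
with $\bar Y\equiv0$ in the frozen case.

**Theorem 1.** *Assume (P), and consider either the full or the frozen pair.*

*(a) If $K$ spans $\mathbb R^d$, there is a constant $\Lambda>0$ such that $t^{-1}\log|\bar R_t|\to\Lambda$ almost surely, from every initial state.*

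*(b) The pair is geometrically ergodic if and only if all of the following hold:*

- *(i) $K$ spans $\mathbb R^d$;*
- *(ii) $\phi'(|r|)\ne0$ for every $r\in\frac12\Gamma$ with $0<|r|<\rho_*$;*
- *(iii) $\gamma<\Lambda$.*

*(c) If (i) and (ii) hold and $\gamma>\Lambda$, then $\limsup_{t\to\infty} t^{-1}\log|R_t|<0$ almost surely, from every initial state.*

The value of $\Lambda$ depends on which of the two models is used. Condition (ii) is the exact form of the large-period assumption of [MMP], and it is automatic for Hookean and FENE springs. For those springs, (b) and (c) establish a sharp coil–stretch transition at $\gamma=\Lambda$. There is no thermal noise, so the coiled state is $R=0$. Under the hypotheses of [MMP] we also recover their polynomial weight (§8.5).

### 1.4 Any number of beads

Let $n\ge2$ and consider
$$
\dot X_i=-\nabla_iU(X)+u(t,X_i),\qquad i=1,\dots,n. \tag{4}
$$
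The energy $U$ is defined on a connected open set $\tilde D\subset(\mathbb R^d)^n$. Both are invariant under common translations of all beads. The configuration space is $D=\tilde D/2\pi\mathbb Z^d$, the quotient by common translations, so the molecule may be longer than the period. We assume:

**(U)** $\nabla U$ is locally Lipschitz, the sublevel sets of $U$ are compact in $D$, and $|\nabla U|\to\infty$ as $U\to\infty$.

We normalize $U\ge0$. Call beads $i\ne l$ *tied* at $x$ if $x_i-x_l\in\Gamma$. Put
$$
F(x)=\{x':\ x_i'-x_l'=x_i-x_l\text{ for all pairs tied at }x\},
$$
and let $C(x)$ be the connected component of $x$ in $F(x)\cap\tilde D$. Call $x$ *locked* if it has at least one tie and $\nabla_iU=\nabla_lU$ throughout $C(x)$ for every pair tied at $x$.

**Theorem 2.** *Assume (U) and that $K$ spans $\mathbb R^d$. Then (4) is geometrically ergodic if and only if no configuration is locked. In that case (2) holds with $V=\exp(p(U+A\|z\|^2))$ for some $p,A>0$, and the $D$-marginal of $\pi$ is equivalent to Lebesgue measure.*

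For standard polymer models the criterion is explicit. Let $\mathcal G$ be any connected graph of bonds on $\{1,\dots,n\}$. On the set where all beads are distinct and all bonds are shorter than $\rho_*$, let
$$
U(x)=\sum_{\{i,l\}\in\mathcal G}\phi(|x_i-x_l|)+\sum_{i<l}\psi(|x_i-x_l|).
$$
Assume that $\psi$ is bounded below, $\psi'$ is locally Lipschitz on $(0,\infty)$ and bounded on $[1,\infty)$, and $\psi\to\infty$, $\psi'\to-\infty$ at $0$. Assume also one of the following.

- **(I)** $\rho_*=\infty$, and $\phi'$ is locally Lipschitz, is bounded near $0$, and tends to $\infty$ at infinity.
- **(II)** $\phi$ is FENE, $\psi$ is real-analytic on $(0,\infty)$, and $\rho\psi'(\rho)\to-\infty$ at $0$.

Both cases allow the Lennard-Jones potential and every $\psi=\rho^{-\alpha}$ with $\alpha>0$.

**Theorem 3.** *Such a molecule is geometrically ergodic if and only if $K$ spans $\mathbb R^d$ and $U$ has no critical point whose beads are all congruent modulo $\Gamma$. In particular, if $K$ spans $\mathbb R^d$, then for every $n$ and $\mathcal G$ geometric ergodicity holds:*

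- *in case (II), whenever $\rho_*\le\min\{|\ell|:0\ne\ell\in\Gamma\}$;*
- *for Hookean bonds, and in case (II), for all but countably many spring constants.*

For example, in the plane two wave vectors, that is four scalar Ornstein–Uhlenbeck processes, suffice for a FENE–Lennard-Jones chain of any length with $\rho_*\le2\pi$. The constants in (2) are not explicit and may depend on $n$.

**Methods.** The coupling argument adapts the solid controllability idea of [AKSS, S]. We apply it on very short time intervals, where the spring forces and all but finitely many modes are small Lipschitz perturbations. The drift estimate exponentiates an averaged drift, as in [Ha, Be]. The bracket computation is of a standard type; compare [EM, AK].

## 2. The fluid modes

Write $Z_t=e^{-ta}z+\xi_t$, where $(e^{-ta}z)_j=e^{-ta_j}z_j$. Put
$$
\bar w=\sum_jw_j,\quad \mathsf B_M=\{\|z\|\le M\},\quad \xi_T^*=\sup_{t\le T}\|\xi_t\|,\quad \Omega_{T,B}=\Big\{\sup_{t\le T}\|Z_t\|\le B\Big\}.
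$$
By Cauchy–Schwarz and direct computation,
$$
\|u_z\|_{C^2}\le C\|z\|,\qquad \|e^{-ta}z\|\le e^{-\nu t}\|z\|,\qquad \mathbb E\|Z_t\|^2\le e^{-2\nu t}\|z\|^2+\bar w. \tag{5}
$$
The operator $e^{-ta}$ is compact for $t>0$.

On an interval of length $1/a_j$, the supremum of $|\xi_j|$ has fourth moment bounded by an absolute constant. Hence $\mathbb E\sup_{t\le T}\xi_j^2\le C(1+a_jT)^{1/2}$. Since $\sum w_j|k_j|<\infty$, the process $\xi$ is a centred Gaussian element of $C([0,T];\mathsf H)$. By Fernique's theorem and the positivity of centred Gaussian balls,
$$
\mathbb E e^{\epsilon(\xi_T^*)^2}<\infty\ \text{ for some }\epsilon=\epsilon(T)>0,\qquad \mathbb P(\xi_T^*\le1)>0. \tag{6}
$$

The *overlap* of two measures is the total mass of their minimum. The squared Cameron–Martin distance between the laws of $Z_1$ started from $z$ and $\tilde z$ is
$$
\sum_j\frac{e^{-2a_j}}{1-e^{-2a_j}}(z_j-\tilde z_j)^2\le C\|z-\tilde z\|^2. \tag{7}
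$$
Their overlap is therefore bounded below, uniformly for $z,\tilde z\in\mathsf B_M$.

## 3. Coupling

Let $D$ be a connected $m$-dimensional Riemannian manifold, and consider
$$
\dot X=b(X)+\sum_jZ_j(t)f_j(X). \tag{8}
$$
We use three hypotheses.

- **(A0)** The field $b$ is locally Lipschitz and the $f_j$ are smooth. For compact $Q\subset D$ we have $\|\sum z_jf_j\|_{C^1(Q)}\le C_Q\|z\|$. For all $T,B$, the solutions starting in $Q$ and driven by continuous paths with $\sup_{t\le T}\|Z_t\|\le B$ remain in a common compact set up to time $T$.
- **(A1)** For some finite $J_0\subset J$, the fields $(f_j)_{j\in J_0}$ are bracket generating on a nonempty connected open set $D_0\subset D$.
- **(A2)** From every initial state, $X$ visits $D_0$ with positive probability.

Under (A0), the process $(X,Z)$ is globally defined and Feller.

**An obstruction.** Suppose $b$ and all $f_j$ are tangent to a nonempty, proper, relatively closed submanifold $C\subset D$. By uniqueness for (8), the set of times at which $X_t\in C$ is open and closed. Hence
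$$
P_t1_{C\times\mathsf H}=1_{C\times\mathsf H}\quad\text{for all }t, \tag{9}
$$
and geometric ergodicity fails.

### 3.1 Short times

Fix a finite $J_0\subset J$ and split $z=(z',z'')$, with $z'$ indexed by $J_0$. For $c\in\mathcal H=L^2([0,1];\mathbb R^{J_0})$ and a time-dependent field $g$, let $\mathcal E_g(x,c)$ be the value at $s=1$ of the solution of
$$
\frac{dx}{ds}=g(s,x)+\sum_{j\in J_0}c_j(s)f_j(x)
$$
started from $x$. Let $|g|_Q$ be the supremum over $s$ of the sum of the sup norm and the Lipschitz constant of $g(s,\cdot)$ on $Q$.

Suppose $\mathcal E_0(x_0,c^0)$ is defined, and let $Q_1$ be a compact neighbourhood of its trajectory. By Gronwall's inequality there are $\eta,L>0$ with the following property. If $\operatorname{dist}(x,x_0)$, $|g|_{Q_1}$, $\|c-c^0\|_{\mathcal H}$ and $\|\tilde c-c^0\|_{\mathcal H}$ are at most $\eta$, the corresponding trajectories stay in $Q_1$, and
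$$
\begin{aligned}
\operatorname{dist}(\mathcal E_g(x,c),\mathcal E_g(x,\tilde c))&\le L\|c-\tilde c\|_{\mathcal H},\\
\operatorname{dist}(\mathcal E_g(x,c),\mathcal E_0(x_0,c))&\le L(\operatorname{dist}(x,x_0)+|g|_{Q_1}).
\end{aligned} \tag{10}
$$

For $j\in J_0$ and $t\le\tau$, write
$$
Z_j(t)=\frac{\sinh a_j(\tau-t)}{\sinh a_j\tau}z_j+\frac{\sinh a_jt}{\sinh a_j\tau}Z_j(\tau)+\mathsf b_j(t).
$$
The bridges $\mathsf b_j$ are independent of each other and of $(Z'_\tau,Z'')$. The covariance operator of $\mathsf b_j$ is $2a_j(a_j^2-\partial_t^2)^{-1}$ with Dirichlet conditions. Thus $\beta(s)=(\tau\mathsf b_j(\tau s))_{j\in J_0}$ has independent nondegenerate Gaussian coordinates in the sine basis of $\mathcal H$. Its law has full support and does not depend on the initial state.

Rescaling time gives
$$
X_\tau=\mathcal E_g(x,\beta),\qquad |g|_{Q_1}\le C(Q_1,M)\,\tau\quad\text{if }\ \|z'\|,\ \|Z'_\tau\|,\ \sup_{t\le\tau}\|Z_t''\|\le M. \tag{11}
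$$
Here $g$ is $\tau$ times the sum of $b$, the modes outside $J_0$, and the interpolating terms above. It is independent of $\beta$.

Combining (6), (10), (11) and the full support of $\beta$ gives the following.

**Lemma 4.** *Assume (A0). If $\mathcal E_0(x,c)=x_*$ for some $c$, then for every $z$ and every neighbourhood $O$ of $x_*$ we have $\mathbb P_{x,z}(X_\tau\in O)>0$ for all small $\tau>0$.*

**Lemma 5.** *Assume (A0) and (A1). Let $Q\subset D_0$ be compact, $x_*\in D_0$, and $M,t>0$. There are a coordinate ball $O_*$ centred at $x_*$ and $\alpha>0$ such that, for $x\in Q$ and $\|z'\|\le M$,*
$$
\mathbb P_{x,z}\big((X_t,Z_t')\in\cdot\mid Z''\big)\ge\alpha\,\mathrm{Leb}|_{O_*\times\{\|z'\|\le1\}}\quad\text{on }\Big\{\sup_{s\le t}\|Z_s''\|\le M\Big\}. \tag{12}
$$
*Consequently, for every nonempty open $O\subset D_0$ and every $t>0$,*
$$
\inf_{Q\times\mathsf B_M}P_t(\cdot,\,O\times\mathsf B_{M+2})>0. \tag{13}
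$$

*Proof.* We may assume that $M\ge1$ and that $Q$ contains a neighbourhood of $x_*$.

Fix $x_0\in Q$. The proof of the Chow–Rashevskii theorem [ABB, Ch. 3] gives a composition of $m$ flows of the fields $f_j$, applied to $x_0$, which has rank $m$ in the flow times at some point. By the theorem itself, we can follow it by fixed flows leading to $x_*$. This yields a piecewise constant control $c^0$ such that $\mathcal E_0(x_0,c^0)=x_*$ and $D_c\mathcal E_0(x_0,c^0)$ is onto.

Choose $m$ sine basis vectors whose images under this derivative are independent. Let $\mathcal H_1$ be their span and $\mathcal H_2=\mathcal H_1^\perp$. In coordinates near $x_*$, the map $\Psi_0(v)=\mathcal E_0(x_0,c^0+v)$ is a diffeomorphism from a small compact neighbourhood $N$ of $0\in\mathcal H_1$ onto a ball $\bar B(x_*,2\epsilon)$.

For $v_2\in\mathcal H_2$ put $\Psi(v)=\mathcal E_g(x,c^0+v+v_2)$. By (10) there is $\delta>0$ such that, if $\operatorname{dist}(x,x_0)$, $|g|_{Q_1}$ and $\|v_2\|_{\mathcal H}$ are at most $\delta$, then $|\Psi-\Psi_0|\le\epsilon$ on $N$ and $\Psi$ has a uniform Lipschitz constant $L'$.

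For $y\in B(x_*,\epsilon)$, the map $y'\mapsto y+y'-\Psi(\Psi_0^{-1}y')$ sends $\bar B(x_*,2\epsilon)$ into itself. Brouwer's theorem gives $y\in\Psi(N)$. Hence, for Borel $S\subset B(x_*,\epsilon)$,
$$
\mathrm{Leb}(N\cap\Psi^{-1}S)\ge (L')^{-m}\,\mathrm{Leb}(S).
$$
The two components of $\beta-c^0$ in $\mathcal H_1\oplus\mathcal H_2$ are independent. The first has a density bounded below on $N$. The second has norm at most $\delta$ with positive probability. By (11), for every sufficiently small $\tau$ there is therefore $\alpha_\tau>0$ with
$$
\mathbb P_{x,z}(X_\tau\in S\mid Z'_\tau,Z'')\ge\alpha_\tau\mathrm{Leb}(S),
$$
whenever $\operatorname{dist}(x,x_0)\le\delta$ and the bounds in (11) hold.

Cover $Q$ by finitely many such neighbourhoods, and take $O_*\subset Q$ inside all the resulting balls. The density of $Z'_\tau$ is bounded below on the unit ball, uniformly for $\|z'\|\le M$. This proves (12) for all small times.

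Given $Z''$, the process $(X,Z')$ is Markov. Iterating the bound on short intervals of equal length proves (12) for every $t$. Finally, (13) follows from (6) and from (12) with $x_*\in O$ and $M+1$ in place of $M$. ∎

### 3.2 From coupling to ergodicity

We use Harris' theorem in its overlap form [HM, HMS]. Let $P$ be a Markov kernel and let $V\ge1$ satisfy $PV\le\kappa V+C$, with $\kappa<1$. Suppose that for some $L>2C/(1-\kappa)$ the measures $P(\zeta,\cdot)$ with $V(\zeta)\le L$ have pairwise overlaps bounded below. Then $P$ has a unique invariant probability measure, and (2) holds for its iterates.

**Proposition 6.** *Assume (A0)–(A2). For compact $Q\subset D$ and $M>0$ there are $T_0,M'$ such that, for each $t\ge T_0$:*

*(a) $\inf_{Q\times\mathsf B_M}P_t(\cdot,O\times\mathsf B_{M'})>0$ for every nonempty open $O\subset D_0$;*

*(b) the measures $P_t(\zeta,\cdot)$, $\zeta\in Q\times\mathsf B_M$, have pairwise overlaps bounded below.*

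*Consequently, (2) holds for any $V\ge1$ whose sublevel sets lie in sets of the form $Q\times\mathsf B_M$ and which satisfies, for some $T>0$ and $\kappa<1$,*
$$
P_TV\le\kappa V+C,\qquad \sup_{t\le T}P_tV\le CV. \tag{14}
$$

*Proof.* (a) By (A0), compactness of $e^{-a}$, and tightness of the law of $\xi$, there is a compact $\mathcal K\subset D\times\mathsf H$ with $P_1(\cdot,\mathcal K)\ge\frac12$ on $Q\times\mathsf B_M$.

By (A2), each $\zeta\in\mathcal K$ has a time $t_\zeta$, a number $M_\zeta$ and an open set $O_\zeta$, relatively compact in $D_0$, with
$$
P_{t_\zeta}(\zeta,O_\zeta\times\{\|z\|<M_\zeta\})>0.
$$
By the Feller property, this probability is bounded below near $\zeta$. Take a finite subcover of $\mathcal K$, and apply (13) for the remaining time. This proves (a) for $t\ge2+\max t_\zeta$, with $M'=2+\max M_\zeta$.

(b) By (a), after increasing $T_0$ by one, it suffices to treat time $1$ and initial states in $Q_0\times\mathsf B_{M'}$, where $Q_0\subset D_0$ is a compact ball. By (7), the laws of $Z_1''$ overlap by at least some $\delta>0$. Choose $M''\ge M'$ so that $\mathbb P_\zeta(\sup_{s\le1}\|Z_s''\|>M'')\le\delta/3$ for all these states. The measures
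$$
\mu_\zeta=\mathbb P_\zeta\Big(Z_1''\in\cdot\,,\ \sup_{s\le1}\|Z''_s\|\le M''\Big)
$$
then overlap by at least $\delta/3$. By (12), $P_1(\zeta,\cdot)\ge\alpha\,\mathrm{Leb}|_{O_*\times\{\|z'\|\le1\}}\otimes\mu_\zeta$. This proves (b).

For the last claim, note that $P_{qT}V\le\kappa V+C/(1-\kappa)$ for all integers $q\ge1$. The level $L$ in Harris' theorem can thus be fixed independently of $q$. By (b), the theorem applies to $P_{qT}$ for large $q$. Its invariant measure is invariant for every $P_t$ by uniqueness, and the second bound in (14) gives (2) at intermediate times. ∎

## 4. A drift lemma

Put $I_t=\int_0^t(1+\|Z_s\|^2)\,ds$.

**Lemma 7.** *Assume (A0). Let $h:D\to\mathbb R$ be continuous and let $N_1\supset N_2\supset\cdots$ be subsets of $D$. Suppose that, for some constants $c,C_0>0$:*

**(D1)** *$h(X_t)-h(X_s)\le C_0(I_t-I_s)$ for $s\le t$.*

**(D2)** *For every $T\ge1$ and every initial state $(x,z)$ there is a random variable $\Sigma_T$ with*
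$$
|\Sigma_T|\le C_0I_T,\qquad \mathbb E\Sigma_T\le-cT+C_0(1+\|z\|^2).
$$
*Moreover, for all $T,B$ there is $i$ such that $h(X_T)-h(x)\le\Sigma_T+1$ on $\Omega_{T,B}$ whenever $x\in N_i$.*

*Then there are $A,p,T,M>0$, an index $i$, and $\kappa\in(0,1)$ such that $V=\exp(p(h+A\|z\|^2))$ satisfies $\sup_{t\le T}P_tV\le CV$ and*
$$
P_TV(x,z)\le\kappa V(x,z)\qquad\text{whenever }x\in N_i\text{ or }\|z\|\ge M .
$$

*Proof.* Set $A=2(1+C_0+C_0/\nu)$. Choose $T\ge1$ with $e^{-2\nu T}\le\frac14$ and $cT\ge C_0+2A\bar w+3$. Write $\xi^*=\xi_T^*$, and let $\Delta_t$ be the increment of $h+A\|z\|^2$ over $[0,t]$. By (5),
$$
I_T\le T+\|z\|^2/\nu+2T(\xi^*)^2,\qquad \|Z_T\|^2-\|z\|^2\le-\tfrac12\|z\|^2+2\|\xi_T\|^2 .
$$
Hence $\Delta_T\le\Xi-\|z\|^2$, where $\Xi=C_0T+2(C_0T+A)(\xi^*)^2$. Put $M^2=1+\mathbb E\Xi$.

If $\|z\|\ge M$, then $\Delta_T\le\Delta':=\Xi-M^2$.

For $\|z\|\le M$, choose $B$ so that $\mathbb E[2C_0I_T1_{\Omega_{T,B}^c}]\le1$ uniformly in $z$, and take $i$ from (D2). For $x\in N_i$,
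$$
\Delta_T\le\Delta':=\Sigma_T+1+2C_0I_T1_{\Omega_{T,B}^c}-\tfrac A2\|z\|^2+2A\|\xi_T\|^2 .
$$

In both cases $\mathbb E\Delta'\le-1$ and $|\Delta'|\le C(1+(\xi^*)^2)$, uniformly in the initial state. By (6) and $e^y\le1+y+y^2e^{|y|}$, we get $\mathbb Ee^{p\Delta'}\le1-p+Cp^2<1$ for small $p$.

Now let $t\le T$, and put
$$
\delta=\|z\|^2-\|e^{-ta}z\|^2\ge2\nu\int_0^t\|e^{-sa}z\|^2ds.
$$
Then $\Delta_t\le\Xi-A\delta/2+2AG$, where $G=\langle e^{-ta}z,\xi_t\rangle$ is centred Gaussian with variance at most $\bar w\delta$. By Cauchy–Schwarz,
$$
\mathbb Ee^{p\Delta_t}\le(\mathbb Ee^{2p\Xi})^{1/2}\exp(-pA\delta/2+4p^2A^2\bar w\delta).
$$
This is uniformly bounded for small $p$. ∎

## 5. Lie brackets

Suppose $K$ spans $\mathbb R^d$. Choose a finite $K_0\subset K$ that generates the same subgroup $\mathcal L\subset\mathbb Z^d$ as $K$, and let $J_0=\{j:k_j\in K_0\}$. Let $\mathfrak g$ be the Lie algebra generated by the sine and cosine fields $(e_j)_{j\in J_0}$.

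**Lemma 8.** *If $y_1,\dots,y_m$ are distinct modulo $\Gamma$, then $f\mapsto(f(y_1),\dots,f(y_m))$ maps $\mathfrak g$ onto $(\mathbb R^d)^m$. For every $y$, the map $f\mapsto(f(y),\nabla f(y))$ sends $\mathfrak g$ onto $\mathbb R^d\times\mathfrak{sl}_d$.*

*Proof.* Call $k\ne0$ *good* if the complexification of $\mathfrak g$ contains $ve^{\mathrm ik\cdot y}$ for all $v\perp k$. The good set is symmetric and contains $K_0$. We have
$$
[ve^{\mathrm ik\cdot y},\,v'e^{\mathrm ik'\cdot y}]=\mathrm i\big((v\cdot k')v'-(v'\cdot k)v\big)e^{\mathrm i(k+k')\cdot y}.
$$
Let $k,k'$ be good and nonparallel, and let $\perp$ denote rotation by a right angle in their plane. Taking $v=k^\perp$ and $v'=k'^\perp$ gives a nonzero multiple of $(k+k')^\perp$. Taking $v=k^\perp$ and $v'$ orthogonal to the plane gives a nonzero multiple of $v'$. So $k+k'$ is good.

If $k,k'$ are good and parallel with $k+k'\ne0$, choose $q\in K_0$ not parallel to them. Then $k+q$, $k+q+k'$ and $k+k'$ are successively good. Hence every nonzero element of $\mathcal L$ is good.

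By Fourier approximation, $\mathfrak g$ is $C^1$-dense in the smooth mean-zero divergence-free fields on $\mathbb R^d/\Gamma$. Any affine divergence-free field agrees near a given point with such a field supported in a small ball: write the associated closed $(d-1)$-form as $d\omega$ and cut off $\omega$. The two linear maps therefore have dense range, so they are onto. ∎

The lifts $f\mapsto(f(x_1),\dots,f(x_n))$ and $f\mapsto(f(y),\nabla f(y)r)$ preserve brackets. Also, removing a locally finite union of affine subspaces of codimension at least two from a connected open set leaves it connected. Thus (A1) holds:

- for (4), with $D_0$ the configurations without ties;
- for the full pair, with $D_0=\{r\notin\frac12\Gamma\}$;
- for (3), and for its projection $(\bar Y,\bar R/|\bar R|)$, on the whole configuration space.

The last two statements also hold in the frozen case. Let $f_k=\sin(k\cdot r)k^\perp$. If $r\notin\frac12\Gamma$, choose $k\in K_0$ with $\sin(k\cdot r)\ne0$, and $q\in K_0$ not parallel to $k$. If $\sin(q\cdot r)\ne0$, then $f_k(r)$ and $f_q(r)$ span the plane. Otherwise
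$$
[f_k,f_q](r)=\pm(k^\perp\cdot q)\sin(k\cdot r)\,q^\perp,
$$
which together with $f_k(r)$ spans the plane. The same argument applies to the linearized fields $(k\cdot r)k^\perp$ at every $r\ne0$.

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

By (5) and Young's inequality,
$$
\tfrac{d}{dt}U(X_t)\le-\tfrac12|\nabla U(X_t)|^2+C\|Z_t\|^2. \tag{15}
$$
This gives (A0), and (D1) for $h=U$.

The fluid fields are tangent to every $F(x)$. If $x$ is locked, then $\nabla U$ is also tangent to $C(x)$, and (9) rules out geometric ergodicity. From now on suppose that no configuration is locked.

*Accessibility.* We prove (A2) by induction on the number of tied pairs. Let $x$ have a tie, and let $S$ be the set of points of $C(x)$ with no additional ties. It is obtained from $C(x)$ by removing a locally finite union of affine subspaces of codimension $d$. So it is connected, open and dense in $C(x)$.

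Since $x$ is not locked, there are $x_*\in S$ and a tied pair $i,l$ with $\nabla_iU(x_*)\ne\nabla_lU(x_*)$. Choose an open neighbourhood $O\subset\tilde D$ of $x_*$ on which this inequality persists. Since $\Gamma$ is discrete, we may also require that every tie at a point of $O$ is a tie of $x_*$, with the same difference vector.

By Lemma 8, the fluid fields indexed by $J_0$ are bracket generating on $S$. Chow's theorem and Lemma 4 show that $X$ enters $O$ with positive probability. It cannot remain in $O\cap F(x)$ for an interval of time, since there
$$
\tfrac d{dt}(X_i-X_l)=\nabla_lU-\nabla_iU\ne0.
$$
Thus, at some rational time, $X$ lies in $O\setminus F(x)$ with positive probability. Such configurations have strictly fewer ties. The Markov property completes the induction.

*Drift.* By (15) and (U), for each $B$ there is $L_B$ such that $\frac d{dt}U\le-1$ whenever $U\ge L_B$ and $\|Z\|\le B$. On $\Omega_{T,B}$ we therefore have $U(X_T)\le\max(L_B,U(x)-T)$. This gives (D2) with $N_i=\{U\ge i\}$ and $\Sigma_T=-T$. The weight from Lemma 7 is bounded on $\{U\le i\}\times\mathsf B_M$, so it satisfies (14). Proposition 6 gives (2).

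*The marginal.* For a fixed path of $Z$, the flow of (4) is locally bi-Lipschitz. An absolutely continuous initial law for $X$, with $Z_0=0$, therefore stays absolutely continuous. Its limit in total variation is absolutely continuous too. In particular, $\pi$ charges some $Q\times\mathsf B_M$ with $Q\subset D_0$ compact. Invariance and (12) then bound the marginal density below near each point of $D_0$, and $D\setminus D_0$ is null. ∎

### Proof of Theorem 3

*Step 1: (U) holds.* The sublevel sets are compact because $\mathcal G$ is connected, all terms are bounded below, $\phi$ diverges at $\rho_*$, and $\psi$ diverges at $0$.

Write $x_{il}=x_i-x_l$, and let $\chi_{il}$ be the total potential of this pair. For any $v\in(\mathbb R^d)^n$,
$$
v\cdot\nabla U=\sum_{i<l}\chi_{il}'(|x_{il}|)\,\lambda_{il},\qquad \lambda_{il}=\frac{x_{il}}{|x_{il}|}\cdot(v_i-v_l).
$$
Take a sequence with $U\to\infty$, and pass to a subsequence along which all distances converge in $[0,\infty]$. It suffices to show that $|\nabla U|\to\infty$ along it. Let $\rho$ be the length of the longest bond.

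Suppose first that $\rho\to\rho_*$. Group the beads into clusters whose mutual distances tend to zero. Let $c(i)$ be a fixed representative of the cluster of $i$, and put $v_i=x_{c(i)}-x_1$. Then $|v|\le C\rho$. Within a cluster, $\lambda_{il}=0$. Between clusters, $\lambda_{il}=|x_{il}|+o(1)>0$ and $\chi_{il}'\ge-C$. Hence $v\cdot\nabla U\ge\frac12\rho\phi'(\rho)-C\rho$, and $|\nabla U|\to\infty$.

Otherwise the spring forces and all distances stay bounded, and some distance $|x_{pq}|$ tends to zero. Put $e=x_{pq}/|x_{pq}|$ and $v_i=e\,1\{e\cdot x_i\ge e\cdot x_p\}$. All $\lambda_{il}$ lie in $[0,1]$, and $\lambda_{pq}=1$. Since $\psi'$ is bounded above, $v\cdot\nabla U\le\psi'(|x_{pq}|)+C\to-\infty$.

*Step 2: spanning is necessary.* If $0\ne e\perp K$, then $u$ is constant along lines parallel to $e$. All forces are central, so (9) applies to the configurations with every $x_{il}\in\mathbb Re$. Assume henceforth that $K$ spans $\mathbb R^d$.

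*Step 3: the locked configurations.* If all beads of $x$ are congruent modulo $\Gamma$, then $C(x)$ consists of the translates of $x$. Since $\sum_i\nabla_iU=0$, such an $x$ is locked exactly when $\nabla U(x)=0$.

Suppose that $x$ is locked and has at least two congruence classes. Choose a tied pair $i,l$, put $\ell=x_l-x_i\ne0$, and choose a class $\mathcal B$ not containing this pair. Let $x(y)$ be obtained by translating the beads of $\mathcal B$ by $y\in\mathbb R^d$. Then $x(y)\in F(x)$, so
$$
G(y):=\nabla_iU(x(y))-\nabla_lU(x(y))
$$
vanishes near $y=0$.

Choose $q\in\mathcal B$ maximizing $\ell\cdot x_q$, and put $y_0=x_i-x_q$. As $y\to y_0$, bead $q$ is the only bead approaching bead $i$. No bead approaches bead $l$, because $\mathcal B$ has no bead at $x_q+\ell$. So exactly one $\psi$-term in $G$ is unbounded as $y\to y_0$, and its size is $|\psi'(|y-y_0|)|$.

In case (I), $x(y)\in\tilde D$ for all $y$ outside a finite set. The complement of that set is connected, so these configurations lie in $C(x)$ and $G\equiv0$. But the spring terms stay bounded as $y\to y_0$, which is a contradiction.

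In case (II), the spring terms have the rational form $\gamma r/(1-|r|^2/\rho_*^2)$. After clearing denominators, the formula for $G$ is real-analytic outside a finite set. It therefore vanishes wherever it is defined. Along a generic ray $y=y_0+se$, with $|e|=1$ and $s\downarrow0$, every spring term is $O(1/s)$. This contradicts $s|\psi'(s)|\to\infty$.

Theorem 2 now gives the criterion.

*Step 4: the special cases.* If $\rho_*$ is at most the shortest period, bonded beads cannot be tied. For Hookean or FENE bonds, $U=\gamma U_1+U_2$ with $x\cdot\nabla U_1>0$. So each configuration is critical for at most one $\gamma$. Up to translation, only countably many configurations have all beads congruent. ∎

## 7. The Lyapunov exponent

Assume that $K$ spans $\mathbb R^d$. For (3), put $\Theta=\bar R/|\bar R|$ and $\zeta_t=(\bar Y_t,\Theta_t,Z_t)$. Then
$$
S_t:=\log\frac{|\bar R_t|}{|\bar R_0|}=\int_0^tH(\zeta_s)\,ds,\qquad H(y,\theta,z)=\theta\cdot\nabla u_z(y)\theta,\qquad |H|\le C\|z\|.
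$$

**Lemma 9.** *There is $\Lambda>0$ such that, from every initial state, $S_t/t\to\Lambda$ almost surely and*
$$
|\mathbb ES_t-\Lambda t|\le C(1+\|z\|^2)\quad\text{for all }t. \tag{16}
$$
*Moreover, for each $M$, uniformly over initial states with $\|z\|\le M$,*
$$
\mathbb P(S_q-\Lambda q\le-1)\to\tfrac12\quad\text{as }q\to\infty\text{ through the integers}. \tag{17}
$$

*Proof.* The configuration space of $(\bar Y,\Theta)$ is compact, and (A1) holds on all of it. By (5) and Proposition 6, $\zeta_t$ is geometrically ergodic with weight $1+\|z\|^2$. Let $\varpi$ be its invariant measure and put $\Lambda=\varpi H$.

Integrating (2) gives (16). By the ergodic theorem, the shift-invariant event $\{S_t/t\to\Lambda\}$ has probability one under $\varpi$. By convergence in total variation, it has probability one from every state.

Put $g=\int_0^\infty(P_tH-\Lambda)\,dt$, so that $|g|\le C(1+\|z\|^2)$. Under $\varpi$,
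$$
\mathcal M_q=S_q-\Lambda q+g(\zeta_q)-g(\zeta_0)
$$
is a martingale with stationary ergodic increments. These are square integrable because the $z$-marginal of $\varpi$ is Gaussian.

We claim that $s^2:=\mathbb E_\varpi\mathcal M_1^2>0$. Otherwise $S_1$ would be essentially bounded on $\{\|Z_0\|\le1,\ \|Z_1\|\le3\}$. Apply (13) to the unprojected process (3). From any state with $\|z\|\le1$, it shows that $S_1$ exceeds any prescribed level, with $\|Z_1\|\le3$, with positive probability. Since $\varpi(\|z\|\le1)>0$, the claim follows.

The central limit theorem for stationary ergodic martingale differences [Bi] gives $(S_q-\Lambda q)/\sqrt q\Rightarrow N(0,s^2)$ under $\varpi$. For other initial states, write $S_q=S_{q_0}+(S_q-S_{q_0})$. Uniformly for $\|z\|\le M$, the first term is bounded in $L^1$. The law of the second is within $C_Me^{-cq_0}$, in total variation, of the stationary law of $S_{q-q_0}$. Letting $q\to\infty$ and then $q_0\to\infty$ proves (17).

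It remains to show $\Lambda>0$. By incompressibility, the matrix $\mathsf J_q:\bar R_0\mapsto\bar R_q$ has determinant one. Computing the volume of $\{r:|\mathsf J_qr|\le1\}$ gives the classical identity $\int|\mathsf J_q\theta|^{-d}d\theta=1$, where $d\theta$ is normalized surface measure. Thus, for fixed $(y,z)$, Markov's inequality gives
$$
\int\mathbb P_{y,\theta,z}(S_q\le-1)\,d\theta\le e^{-d}<\tfrac12\qquad\text{for all }q.
$$
If $\Lambda\le0$, this contradicts (17). ∎

This proves Theorem 1(a).

## 8. Proof of Theorem 1(b) and (c)

### 8.1 Preliminaries

Write $X=(Y,R)$, $\theta=R/|R|$, and $\mathsf G_t=\frac12\int_{-1}^1\nabla u(t,Y+sR)\,ds$. Then
$$
\frac d{dt}\log|R|=-\frac{\phi'(|R|)}{|R|}+\theta\cdot\mathsf G_t\theta,\qquad \dot\theta=\mathsf G_t\theta-(\theta\cdot\mathsf G_t\theta)\theta. \tag{18}
$$
Fix $0<\rho_1<\rho_2<\rho_*$ with $\phi'>0$ on $[\rho_2,\rho_*)$, and put
$$
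h_0=\log^+(\rho_1/|r|),\qquad h_\infty=\phi(\max(|r|,\rho_2))-\phi(\rho_2).
$$
By (18) and $\gamma<\infty$, the function $h_0$ satisfies (D1). If $\gamma$ is finite, so does $-h_0$. Where $h_\infty>0$,
$$
\tfrac d{dt}h_\infty\le-\tfrac12\phi'(|R|)^2+C\|Z\|^2, \tag{19}
$$
so $h_\infty$ satisfies (D1) too. The function $h_0+h_\infty$ has compact sublevel sets, which gives (A0).

If (i) fails, (9) applies to $\{r\in\mathbb Re\}$ with $0\ne e\perp K$. If (ii) fails at $r_0$, it applies to $\{r=r_0\}$. So (i) and (ii) are necessary, and we assume them from now on.

Hypothesis (A1) holds by §5. Hypothesis (A2) holds because $\dot R=-\nabla\Phi(R)\ne0$ at each admissible point of the discrete set $\frac12\Gamma$.

Run (3) with the same initial state and the same noise as (1). The spring does not appear in the equations for $(Y,\theta)$. By (5), on $\Omega_{T,B}$ these equations differ from those for $(\bar Y,\Theta)$ by $O(B|R|)$. Gronwall's inequality gives $\delta=\delta(T,B)>0$ such that
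$$
\Big|\log\frac{|R_T|}{|R_0|}+\int_0^T\frac{\phi'(|R_t|)}{|R_t|}dt-S_T\Big|\le\frac12\quad\text{on }\Omega_{T,B}\cap\Big\{\sup_{t\le T}|R_t|\le\delta\Big\}. \tag{20}
$$
If $\gamma$ is finite, (18) shows that on $\Omega_{T,B}$ the quantity $\sup_{t\le T}|R_t|$ tends to zero uniformly as $|R_0|\to0$. Hence there is $\epsilon(T,B)>0$ such that
$$
\Big|\log\frac{|R_T|}{|R_0|}-(S_T-\gamma T)\Big|\le1\quad\text{on }\Omega_{T,B},\text{ if }|R_0|\le\epsilon(T,B). \tag{21}
$$

### 8.2 Geometric ergodicity for $\gamma<\Lambda$

Fix $\gamma'\in(\gamma,\Lambda)$. We apply Lemma 7 with $h=h_0+h_\infty$, $N_i=\{h\ge i\}$, and
$$
\Sigma_T=\begin{cases}\gamma'T-S_T,&|R_0|<\rho_1,\\ -T,&|R_0|\ge\rho_1.\end{cases}
$$
The two bounds on $\Sigma_T$ follow from $|H|\le C\|z\|$ and (16).

Fix $T,B$ and work on $\Omega_{T,B}$. Choose a level $L>0$ so large that:

- on the part of $\{h\ge L\}$ near $r=0$, we have $|r|\le\delta(T,B)$ and $\phi'(|r|)\le\gamma'|r|$;
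- on the part near $|r|=\rho_*$, the right side of (19) is at most $-1$.

Let $h(x)\ge L$. If $X$ stays in $\{h\ge L\}$ on $[0,T]$, then $h(X_T)-h(x)\le\Sigma_T+1$ by (20) or (19). Otherwise (D1) gives $h(X_T)\le L+C_0T(1+B^2)$. Since $|\Sigma_T|\le C_0T(1+B^2)$, the same inequality then holds once $h(x)$ is large enough.

This proves (D2). Lemma 7 and Proposition 6 give (2), with $V=\exp(p(h+A\|z\|^2))$.

### 8.3 No geometric ergodicity for $\gamma\ge\Lambda$

Let $M^2=16\bar w$ and $\mathcal A_\epsilon=\{0<|r|\le\epsilon,\ \|z\|\le M\}$. By (17) and (5), for all large integers $T$, uniformly for $\|z\|\le M$,
$$
\mathbb P(S_T-\gamma T\le-1)\ge\tfrac7{16},\qquad \mathbb P(\|Z_T\|>M)\le\tfrac2{16}.
$$
Choose $B$ with $\mathbb P(\Omega_{T,B}^c)\le\frac1{16}$ for all these states. By (21), for all sufficiently small $\epsilon$,
$$
P_T(\zeta,\mathcal A_\epsilon)\ge\tfrac14\qquad\text{for every }\zeta\in\mathcal A_\epsilon .
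$$
Suppose (2) holds with some weight $V$. Let $v=\inf_{\mathcal A_\epsilon}V$. Apply (2) to $\varphi=v1_{\mathcal A_\epsilon}$, at a point of $\mathcal A_\epsilon$ where $V\le2v$. This gives
$$
\tfrac14\le\pi(\mathcal A_\epsilon)+2Ce^{-cT}.
$$
The sets $\mathcal A_\epsilon$ decrease to the empty set. Letting $\epsilon\to0$ and then $T\to\infty$ gives a contradiction. This completes (b), including the critical case $\gamma=\Lambda$.

### 8.4 Collapse for $\gamma>\Lambda$

Let $\mathcal C=\{\limsup t^{-1}\log|R_t|<0\}$. By (16) and (21), Lemma 7 applies with $h=-h_0$, $N_i=\{|r|\le1/i\}$ and $\Sigma_T=S_T-\gamma T$. So $W=\exp(p(-h_0+A\|z\|^2))$ satisfies $P_TW\le\kappa W$ on $\{W\le\epsilon\}$, for some $\epsilon>0$.

Write $W_q=W(X_{qT},Z_{qT})$. The process $\kappa^{-q}W_q$, stopped when $W_q$ first exceeds $\epsilon$, is a nonnegative supermartingale. If $W_0\le\epsilon/2$, then with probability at least $\frac12$ it is never stopped. Almost surely on that event, $W_q=O(\kappa^q)$.

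The increments $I_{(q+1)T}-I_{qT}$ have bounded second moments, so they are $o(q)$ almost surely. By (D1), the exponential decay extends to intermediate times. Thus $\mathbb P_\zeta(\mathcal C)\ge\frac12$ on $\{W\le\epsilon/2\}$.

Next apply Lemma 7 with $h=h_\infty$, $N_i=\{h_\infty\ge i\}$ and $\Sigma_T=-T$; here (D2) follows from (19). The resulting weight is at least one and contracts outside a set $\mathcal S=\{h_\infty\le i\}\times\mathsf B_M$. Hence the process almost surely visits $\mathcal S$ at arbitrarily large times.

The points of $\mathcal S$ with $|r|$ sufficiently small lie in $\{W\le\epsilon/2\}$. The others lie in $Q\times\mathsf B_M$ for a compact $Q$. Apply Proposition 6(a) with $O=\{|r|<\delta\}$. Since $M'$ does not depend on $O$, we have $O\times\mathsf B_{M'}\subset\{W\le\epsilon/2\}$ for small $\delta$. Therefore $\inf_{\zeta\in\mathcal S}\mathbb P_\zeta(\mathcal C)>0$.

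The event $\mathcal C$ is shift invariant. By Lévy's zero–one law, $\mathbb P_{X_t,Z_t}(\mathcal C)\to1_{\mathcal C}$ along the time skeleton. The repeated visits to $\mathcal S$ force $\mathbb P(\mathcal C)=1$. This proves (c). ∎

### 8.5 The weight of [MMP]

Assume (i) and (ii), together with the hypotheses of [MMP] on the potential: $\phi'^2\ge c\phi$ near $\rho_*$, and $\rho\phi'(\rho)\le-c$ near $0$. Then (2) also holds with
$$
V=1+h_\infty+\|z\|^2,
$$
which is their weight with the potential cut off near the origin.

Indeed, (19) and (5) give $P_tV\le Ce^{-c't}V+C$, and hence (14). Start in a sublevel set of $V$, and choose $B$ so that $\mathbb P(\Omega_{1,B})\ge\frac12$ uniformly on that set. On $\Omega_{1,B}$,
$$
\tfrac d{dt}|R|\ge c/|R|-CB\ge1
$$
whenever $|R|$ is small. So $(X_1,Z_1)$ lies in a fixed set $Q\times\mathsf B_B$ with $Q$ compact. Proposition 6(b) then gives the overlap condition on the sublevel set, and Harris' theorem applies as before.

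If $\phi\ge0$ and $\phi'^2\ge c\phi$ holds near $0$ as well, as in the examples of [MMP], the same argument gives the uncut weight $1+\Phi+\|z\|^2$.
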